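\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\seq}[1]{\left\langle#1\right\rangle}

\begin{document}
\title[One Neumann observation of an arbitrary wave]{Recovery of a non compactly supported potential in a waveguide from one local Neumann observation of an arbitrary wave}
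\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dynamic Schr\"odinger equation in an infinite cylindrical domain whose two ends have simple and distinct thresholds. We prove that the Neumann trace of one solution, taken on an arbitrarily small piece of the boundary during an arbitrarily short time, determines both the potential and the initial state. The initial state may be any non-zero function decaying faster than every exponential along the axis. The potential is a bounded perturbation of the background with the same decay, and it need not be known anywhere. The result fails if the two ends are identical, but we recover it in the planar strip for smooth potentials with compact support in the interior.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the determination of the electric potential in a quantum waveguide from a single boundary observation of a single wave. Bellassoued, Kian and Soccorsi \cite{BKS} solved this problem, with logarithmic stability, for data measured on an infinite strip of the boundary. They require that the potential be known near the boundary, and that the initial state be known and have no zero where the potential is sought. They ask how this non-degeneracy condition can be weakened. We show that, as far as uniqueness is concerned and in a generic class of waveguides, it can be removed altogether. Neither the initial state nor the potential near the boundary has to be known, and the strip can be replaced by any open subset of the boundary.

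\subsection{Inverse problem}
Let $\omega\subset\R^{n-1}$, $n\geq2$, be a bounded domain with smooth boundary. We put $\Omega:=\omega\times\R$ and $\Gamma:=\p\omega\times\R$, write $x=(x',x_n)\in\Omega$, and consider the system
\begin{equation}\label{ibvp}
\left\{\begin{array}{rcll}
-i\p_tu-\Delta u+pu&=&0&\mbox{in }\Omega\times(0,T),\\
u(\cdot,0)&=&g&\mbox{in }\Omega,\\
u&=&0&\mbox{on }\Gamma\times(0,T).
\end{array}\right.
\end{equation}
For $p\in L^\infty(\Omega;\R)$, the operator $H:=-\Delta+p$ with domain $H^2(\Omega)\cap H_0^1(\Omega)$ is self-adjoint. For $g\in L^2(\Omega)$, the solution to \eqref{ibvp} is $u(t)=e^{-itH}g$. Since $\int\chi(t)u(t)\,dt\in H^2(\Omega)$ for all $\chi\in C_0^\infty(0,T)$, the normal derivative $\p_\nu u$ is a distribution on $(0,T)$ with values in $L^2(\Gamma)$.

Given a non-empty relatively open set $\Gamma_*\subset\Gamma$, we ask whether the restriction of $\p_\nu u$ to $\Sigma_*:=\Gamma_*\times(0,T)$ determines the pair $(p,g)$. The measurement is passive: the observer does not choose the wave.

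\subsection{Existing papers}
Most results on the recovery of a coefficient from one solution rely on the method of Bukhgeim and Klibanov \cite{BK}. For the Schr\"odinger equation in a bounded domain, Baudouin and Puel \cite{BP} obtained Lipschitz stability from a large part of the boundary. Bellassoued and Choulli \cite{BC} treated an arbitrary part, for potentials known near the boundary. Waveguides were considered in \cite{CCG,KPS1,KPS2,BKS}. This method needs a known and non-degenerate initial state. Imanuvilov and Yamamoto \cite{IY} need no geometric condition, but they deal with a linear problem, for a source with separated variables.

A single measurement may also suffice when the input is specially designed \cite{HLO,KLLY}, or when it is random and the unknown lies in a finite-dimensional class \cite{ASS}. As for passive measurements, the results of \cite{LU,KU,CJLLT,Mo} hold under structural assumptions on the unknowns, and those of \cite{Fe,FKi} are one-dimensional. Feizmohammadi and Krupchyk \cite{FKr} prove generic uniqueness results on closed manifolds. We know of no earlier result in dimension $n\ge2$ which recovers a general bounded potential from every non-zero localized state and any piece of the boundary.

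Inverse problems for waveguides with the whole scattering matrix as data are solved in \cite{ERY,IKL}. Christiansen and Taylor \cite{CT} determine certain obstacles from one or two of its entries. The continuation of the resolvent to a Riemann surface branched at the thresholds is due to Guillop\'e \cite{Gu} and Melrose \cite{Me}, and relations between its sheets were used by Christiansen \cite{Ch} to count resonances.

\subsection{Main results}
Fix $q\in L^\infty(\omega;\R)$ and $V\in\R$. The background potential is
$$
p_0(x):=q(x')+V\one_{\{x_n<0\}},
$$
so that $V$ is a voltage bias between the two ends of the guide. Let $\mu_1\le\mu_2\le\ldots$ be the Dirichlet eigenvalues of $H_\omega:=-\Delta_{x'}+q$, repeated with their multiplicity, and let $(\phi_k)$ be an associated real orthonormal basis of $L^2(\omega)$. We say that the waveguide is \emph{non-resonant} if
\begin{equation}\label{NR}
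\mbox{the numbers $\mu_k$ and $\mu_k+V$, $k\geq1$, are pairwise distinct.}
\end{equation}
The eigenvalues $\mu_k$ are always simple if $n=2$. In any dimension they are simple for generic $q$, and also for $q=0$ and generic $\omega$, see \cite{Uh}. When they are simple, \eqref{NR} holds for all but countably many $V$. For instance, it holds if $\omega=(0,\pi)$, $q=0$ and $V\notin\Z$.

The admissible potentials and initial states form the sets
\begin{align*}
\cP&:=\{p\in L^\infty(\Omega;\R);\ e^{a|x_n|}(p-p_0)\in L^\infty(\Omega)\mbox{ for all }a>0\},\\
\cE&:=\{g\in L^2(\Omega);\ e^{a|x_n|}g\in L^2(\Omega)\mbox{ for all }a>0\}.
\end{align*}

\begin{theorem}\label{thm1}
Assume \eqref{NR}. Let $T>0$ and let $\Gamma_*$ be a non-empty relatively open subset of $\Gamma$. For $j=1,2$, let $u_j$ be the solution to \eqref{ibvp} associated with $p_j\in\cP$ and $g_j\in\cE$. If $g_1\neq0$ and
\begin{equation}\label{data}
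\p_\nu u_1=\p_\nu u_2\ \mbox{on }\Sigma_*,
\end{equation}
then $p_1=p_2$ and $g_1=g_2$.
\end{theorem}

Neither \eqref{NR} nor the decay of the initial states can be dropped.

\begin{proposition}\label{sharp}
\textup{(i)} If $V=0$ and $\Gamma_*$ is bounded, there exist $p_1\neq p_2$ in $\cP$ and $g_1=g_2\neq0$ in $\cE$ such that \eqref{data} holds for all $T$.

\textup{(ii)} For any $\omega$, $q$, $V$ and $a>0$, there exist $p_1\neq p_2$ in $\cP$ and non-zero $g_1,g_2\in e^{-a|x_n|}L^2(\Omega)$ such that \eqref{data} holds with $\Gamma_*=\Gamma$ for all $T$.
\end{proposition}

In the plane, the bias is not needed if the potential vanishes near the boundary.

\begin{theorem}\label{thm2}
Let $\Omega=(0,\pi)\times\R$ and $p_0=0$. Let $T$, $\Gamma_*$, $g_1$ and $g_2$ be as in Theorem \ref{thm1}, and let $p_1,p_2\in C_0^\infty(\Omega;\R)$. Then \eqref{data} implies $p_1=p_2$ and $g_1=g_2$.
\end{theorem}

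\subsection{Comments}
In both theorems the initial state may be complex-valued and rough. It may be supported in a small ball far away from $\Gamma_*$ and from the support of $p_1-p_2$. Both theorems also hold for the heat equation $\p_tu-\Delta u+pu=0$, see the end of Subsection \ref{sec-cont}. In a bounded domain they have no counterpart for arbitrary states, since the example in Proposition \ref{sharp}(ii) can be built from any ground state.

The class $\cP$ contains the perturbations of $p_0$ of size $e^{-b\langle x_n\rangle^d}$ considered in \cite{BKS} when $d>1$. The case $d\leq1$ and the more general backgrounds of \cite{BKS} are not covered, and we prove no stability estimate. Apart from Theorem \ref{thm2}, we do not know what remains true for multiple thresholds when the potential is known near the boundary.

The proof rests on the fact that, in a waveguide, one wave contains many experiments. The data determine the Neumann trace of $(H-\lambda)^{-1}g$, and this function of $\lambda$ has branch points at the thresholds. Its variation around a simple threshold is a multiple of the scattering solution which enters the guide through the corresponding mode. Two difficulties remain. The multiple is unknown, and it may vanish for some modes. We settle the first one by Liouville's theorem. For the second, we show that the modes reached by the wave span a subspace on which the two potentials act in the same way.

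Our main tool is a family of Green operators with exponential weights, in the spirit of those of Faddeev \cite{Fa} and of Sylvester and Uhlmann \cite{SU}. The idea that an intertwining operator which preserves supports must be trivial comes from the Gel'fand--Levitan theory and from Belishev's boundary control method \cite{Be}.

Section 2 collects the properties of the stationary equation and states a rigidity result. Theorem \ref{thm1} is derived from them in Section 3, and the rigidity result is proved in Section 4. Section 5 contains the proof of Theorem \ref{thm2}, and the Appendix that of Proposition \ref{sharp}.

\section{Preliminary estimates}
Condition \eqref{NR} is not used in this section. We write $y:=x_n$, and $\seq{v,w}:=\int_\Omega vw\,dx$ is the \emph{bilinear} pairing, to which transposes refer. We fix $p\in\cP$ and put $b:=p-p_0$ and $H_0:=-\Delta+p_0$. The components of a function $v$ are $v_{[k]}(y):=\int_\omega v(x',y)\phi_k(x')dx'$. The operator $H_0$ acts on $v_{[k]}$ as $h+\mu_k$, where $h:=-\p_y^2+V\one_{\{y<0\}}$.

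Let $\cF$ be the space of all $v$ such that $e^{-a\langle y\rangle}v\in H^2(\Omega)\cap H_0^1(\Omega)$ for some $a>0$, where $\langle y\rangle:=(1+y^2)^{1/2}$. Notice that $b\cF\subset\cE$. We set
$$
\cS(\lambda):=\{v\in\cF;\ (H-\lambda)v=0\},\ \lambda\in\C.
$$
Upon shrinking $\Gamma_*$, we assume that $\Gamma_*=S_*\times I_*$ with $I_*$ a bounded interval, and we put $\cN v:=\p_\nu v_{|\Gamma_*}$. By elliptic unique continuation,
\begin{equation}\label{UC}
\cN\mbox{ is injective on }\cS(\lambda).
\end{equation}

\subsection{Amplitudes and the continued resolvent}
A \emph{channel} is a pair $\alpha=(k,\pm)$. Its \emph{threshold} is $m_{(k,+)}:=\mu_k$ or $m_{(k,-)}:=\mu_k+V$, and $\cT$ denotes the set of thresholds.

Let $\lambda\notin\cT$ and let $v\in\cF$ satisfy $(H_0-\lambda)v\in\cE$, or equivalently $(H-\lambda)v\in\cE$. By variation of constants, for each $\alpha=(k,\pm)$ there are two unique numbers $A_\alpha(v,\zeta)$, indexed by the roots $\zeta$ of $\zeta^2=\lambda-m_\alpha$, such that
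$$
v_{[k]}(y)=\sum_\zeta A_\alpha(v,\zeta)e^{i\zeta|y|}+O(e^{-a|y|})\ \mbox{as }y\to\pm\infty,\mbox{ for all }a>0.
$$
We call them the \emph{amplitudes} of $v$. As $v$ grows at most exponentially, only finitely many amplitudes with $\im\zeta\le0$ are non-zero.

Let $Z$ be the set of all $z=(\lambda,(\zeta_\alpha))$ such that $\lambda\notin\cT$, $\zeta_\alpha^2=\lambda-m_\alpha$, $\zeta_\alpha=\zeta_\beta$ whenever $m_\alpha=m_\beta$, and $\im\zeta_\alpha>0$ for all but finitely many $\alpha$. This is a covering of $\C\setminus\cT$. The \emph{physical sheet}, where all $\im\zeta_\alpha$ are positive, is identified with $\C\setminus[\min\cT,+\infty)$. For $m\in\cT$, let $\iota_m:Z\to Z$ change the sign of those $\zeta_\alpha$ for which $m_\alpha=m$. Since $\iota_mz$ is reached from $z$ by a loop around $m$, the surface $Z$ is connected. At the point $z$, the amplitudes $A_\alpha(v,-\zeta_\alpha)$ are called \emph{incoming}, and the amplitudes $A_\alpha(v,\zeta_\alpha)$ \emph{outgoing}.

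Let $\psi_k^\pm$ be the solution to $(h+\mu_k-\lambda)\psi=0$ which equals $e^{i\zeta_{(k,\pm)}|y|}$ for $\pm y>0$. The number $w_k:=\zeta_{(k,+)}+\zeta_{(k,-)}$ never vanishes on $Z$. We let $R_0(z)$ act on the $k$-th component through the kernel $iw_k^{-1}\psi_k^+(\max(y,s))\psi_k^-(\min(y,s))$, and we put
$$
\Psi^0_{(k,\pm)}(z):=2\zeta_{(k,\pm)}w_k^{-1}\psi_k^\mp(y)\phi_k(x').
$$
For $f\in\cE$, $R_0(z)f$ is the only solution in $\cF$ to $(H_0-\lambda)v=f$ with no incoming amplitude, and
\begin{equation}\label{amp0}
A_\alpha(R_0(z)f,\zeta_\alpha)=\frac{i}{2\zeta_\alpha}\seq{\Psi^0_\alpha(z),f}.
\end{equation}

On a relatively compact domain of $Z$, the operator $R_0(z)$ acts as the usual resolvent on all but finitely many components. Hence, for $a$ large, $bR_0(z)$ is there a holomorphic family of compact operators on $e^{-a|y|}L^2(\Omega)$. Moreover $I+bR_0$ is invertible at the non-real points of the physical sheet, as $H$ is self-adjoint. By the analytic Fredholm theorem, the resolvent of $H$ extends meromorphically to $Z$ as
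$$
R(z):=R_0(z)(I+bR_0(z))^{-1}.
$$
We call \emph{poles} the points of the discrete set where $I+bR_0(z)$ is not injective on $\cE$. If $z$ is not a pole and $f\in\cE$, then $R(z)f$ is the only solution in $\cF$ to $(H-\lambda)v=f$ with no incoming amplitude. The symmetry $\seq{f',R(z)f}=\seq{f,R(z)f'}$ extends from the physical sheet to $Z$.

The scattering solutions are $\Psi_\alpha(z):=\Psi_\alpha^0(z)-R(z)b\Psi_\alpha^0(z)\in\cS(\lambda)$. The incoming amplitude of $\Psi_\alpha$ is $1$ in the channel $\alpha$ and $0$ in the others. Thus every $v\in\cS(\lambda)$ is the finite sum
\begin{equation}\label{expand}
v=\sum_\alpha A_\alpha(v,-\zeta_\alpha)\Psi_\alpha(z).
\end{equation}
From \eqref{amp0} and $Rf=R_0(f-bRf)$ we get
\begin{equation}\label{amp}
A_\alpha(R(z)f,\zeta_\alpha)=\frac{i}{2\zeta_\alpha}\seq{\Psi_\alpha(z),f},\ f\in\cE.
\end{equation}
Finally, the entries $S_{\beta\alpha}(z):=A_\beta(\Psi_\alpha(z),\zeta_\beta)$ of the scattering matrix satisfy
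\begin{equation}\label{recip}
\zeta_\beta S_{\beta\alpha}=\zeta_\alpha S_{\alpha\beta}.
\end{equation}
This is explicit when $b=0$. In general it follows from \eqref{amp}, because $\langle\Psi_\beta,b\Psi^0_\alpha\rangle$ is symmetric in $(\alpha,\beta)$.

\subsection{Green operators with exponential weights}
For $\tau\in\R$, and for functions on $\Omega$ or on $\R$, we put
$$
\norm{v}_{\tau,\pm}:=\|e^{\tau y\pm4|y|}v\|_{L^2}.
$$
The quantity $\kappa_k(\lambda):=|\im\sqrt{\lambda-\mu_k}|$ is non-decreasing in $k$, tends to $+\infty$ with $k$, and satisfies $|\kappa_k(\lambda)-\kappa_k(\lambda')|\le|\lambda-\lambda'|^{1/2}$. We fix a large constant $\tau_0$, specified below. A pair $(\tau,N)$, with $|\tau|\geq\tau_0$ and $N\in\{0,1,\ldots\}$, is \emph{admissible at $\lambda$} if
$$
\kappa_k(\lambda)<|\tau|+2\ \mbox{for }k\le N,\qquad\kappa_k(\lambda)>|\tau|-2\ \mbox{for }k>N.
$$
This is an open condition on $\lambda$. For any $\tau$ and $\lambda_0$, the choice $N=\#\{k;\ \kappa_k(\lambda_0)\le|\tau|\}$ is admissible on the whole disc $|\lambda-\lambda_0|\le1$.

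We say that $v$ fulfills the \emph{$(\tau,N)$-conditions} if the following amplitudes vanish:
\begin{itemize}
\item for $k\le N$, both amplitudes in the channel $(k,\operatorname{sgn}\tau)$;
\item for $k>N$, the amplitudes with $\im\zeta<0$ in the two channels $(k,\pm)$.
\end{itemize}

\begin{lemma}\label{lem-G}
If $\tau_0$ is large enough then, for $(\tau,N)$ admissible at $\lambda$, there is a right inverse $G=G^{\tau,N}(\lambda):\cE\to\cF$ of $H-\lambda$ with the following properties.
\begin{enumerate}
\item[(i)] $\norm{Gf}_{\tau,-}\le C|\tau|^{-1}\norm{f}_{\tau,+}$, with $C$ independent of $\tau$, $N$ and $\lambda$.
\item[(ii)] $G$ is holomorphic in $\lambda$ for these norms. Its transpose is $G^{-\tau,N}(\lambda)$, and $G^{\tau,0}(\lambda)=(H-\lambda)^{-1}$.
\item[(iii)] If $\lambda\notin\cT$, then $Gf$ is the only solution in $\cF$ to $(H-\lambda)v=f$ fulfilling the $(\tau,N)$-conditions.
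\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_k(y,s)$ be the kernel of $(h+\mu_k-\lambda)^{-1}$ if $k>N$. If $k\le N$, let it be the fundamental solution of $h+\mu_k-\lambda$ supported in $\{\tau(s-y)\geq0\}$. We claim that
\begin{equation}\label{kernel}
|E_k(y,s)|\le C\rho_k^{-1}e^{\tau(s-y)+3|s-y|},\quad\rho_k:=|\tau|+|\lambda-\mu_k|^{1/2}.
\end{equation}
Suppose first that $V=0$, and put $t=|s-y|$ and $\zeta^2=\lambda-\mu_k$. For $k>N$ the modulus of the kernel is $e^{-\kappa_kt}/(2|\zeta|)\le C\rho_k^{-1}e^{-(|\tau|-2)t}$. For $k\le N$ it equals $|\sin(\zeta t)/\zeta|$ on its support. This is at most $e^{\kappa_kt}/|\zeta|$, and it is at most $te^{|\tau|t/2}$ when $|\zeta|\le|\tau|/2$. In both cases it is bounded by $C\rho_k^{-1}e^{(|\tau|+2)t}$.

For general $V$ we sum the Neumann series in $V\one_{\{y<0\}}$. We use the inequalities $e^{-c|\cdot|}*e^{-(c-1)|\cdot|}\le2e^{-(c-1)|\cdot|}$ on $\R$ and $e^{c\,\cdot}*e^{(c+1)\,\cdot}\le e^{(c+1)\,\cdot}$ on $\R_+$. They show that the $j$-th term is bounded by $(C|V|/\tau_0)^j$ times the right hand side of \eqref{kernel}. This proves the claim.

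Let $G_0$ act on the $k$-th component through $E_k$. By \eqref{kernel},
\begin{equation}\label{modes}
\|(G_0f)_{[k]}\|_{\tau,-}\le C\rho_k^{-1}\|f_{[k]}\|_{\tau,+}.
\end{equation}
Since $\norm{bv}_{\tau,+}\le\|e^{8|y|}b\|_{L^\infty}\norm{v}_{\tau,-}$, the norm of $bG_0$ with respect to $\norm{\cdot}_{\tau,+}$ is at most $1/2$ for $\tau_0$ large. We set $G:=G_0(I+bG_0)^{-1}$, and (i) and (ii) follow. Property (iii) for $G_0$ and $H_0$ is checked on each component. Thus a solution $v\in\cF$ to $(H-\lambda)v=f$ fulfills the $(\tau,N)$-conditions if and only if $v=G_0(f-bv)$, that is, if and only if $v=Gf$.
\end{proof}

We also require that $\tau_0\geq4$ and that $H>\mu_1-(\tau_0-2)^2$. When two potentials are involved, the same $\tau_0$ serves for both, and an index $j$ refers to $p_j$.

\subsection{A support lemma}
The next statement is of Paley--Wiener type.

\begin{lemma}\label{lem-PW}
Let $w\in\cE$ and $s\in\R$, and fix a sign $\pm$. Assume that there is $C>0$ such that
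$$
|\seq{v,w}|\le Ce^{\tau s}\norm{v}_{-\tau,-}
$$
whenever $\pm\tau\geq\tau_0$, $\lambda$ is non-real and outside a fixed countable set, and $v\in\cS(\lambda)$. Then $w=0$ in $\{\pm(y-s)>0\}$.
\end{lemma}

\begin{proof}
We treat the sign $+$, the other case being symmetric. Let $\delta>0$ and let $f\in C_0^\infty(\Omega)$ be supported in $\{y\geq s+\delta\}$, so that $\norm{f}_{-\tau,+}\le Ce^{-\tau(s+\delta)}$. Put $F_N(\lambda):=\seq{w,G^{-\tau,N}(\lambda)f}$ and consider the parabolas
$$
\Lambda_k:=\{\mu_k+(\xi+i\tau)^2;\ \xi\in\R\}=\{\lambda;\ \kappa_k(\lambda)=\tau\},
$$
oriented by increasing $\xi$. Since $\Lambda_1$ surrounds the spectrum of $H$, we have for $\varepsilon>0$
$$
2\pi i\seq{w,e^{-\varepsilon H}f}=\int_{\Lambda_1}e^{-\varepsilon\lambda}F_0(\lambda)d\lambda.
$$
For $N\geq1$, the function $F_N$ is holomorphic on the closed region between $\Lambda_N$ and $\Lambda_{N+1}$. For fixed $\tau$, it is bounded there uniformly in $N$. Shifting the contour from one parabola to the next, we obtain
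$$
2\pi i\seq{w,e^{-\varepsilon H}f}=\sum_{k\geq1}\int_{\Lambda_k}e^{-\varepsilon\lambda}(F_{k-1}-F_k)(\lambda)d\lambda,
$$
because the remainder after $M$ steps is $O(e^{-\varepsilon\mu_M})$.

For $\lambda\in\Lambda_k$, the function $v=(G^{-\tau,k-1}-G^{-\tau,k})f$ belongs to $\cS(\lambda)$, and $\norm{v}_{-\tau,-}\le Ce^{-\tau(s+\delta)}$. Hence $|F_{k-1}-F_k|\le Ce^{-\tau\delta}$ almost everywhere on $\Lambda_k$. This gives
$$
|\seq{w,e^{-\varepsilon H}f}|\le Ce^{\varepsilon\tau^2-\tau\delta}(\varepsilon^{-1}+\tau\varepsilon^{-1/2})\sum_ke^{-\varepsilon\mu_k},
$$
where the sum is $O(\varepsilon^{-(n-1)/2})$ by Weyl's law. Taking $\tau=\delta/(2\varepsilon)$ and sending $\varepsilon$ to $0$, we get $\seq{w,f}=0$.
\end{proof}

In view of \eqref{expand} and \eqref{amp}, the lemma has the following consequence.

\begin{corollary}\label{cor}
If $g\in\cE$ and $A_\alpha(R(z)g,\zeta_\alpha)$ vanishes identically on $Z$ for every $\alpha$, then $g=0$.
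\end{corollary}

\subsection{A rigidity property}
The last ingredient compares two potentials which scatter a given set of modes in the same way. That set may be finite, or very sparse.

\begin{proposition}\label{rigid}
Let $p_1,p_2\in\cP$ and let $K$ be a non-empty set of positive integers. Denote by $\Pi$ the orthogonal projection onto the closed span of $\{\phi_k;\ k\in K\}$, acting in the variable $x'$. Assume that, for all $\lambda$ outside a countable set $X\supset\cT$ and all $v\in\cS_1(\lambda)$, there is $\tilde v\in\cS_2(\lambda)$ with the same amplitudes as $\Pi v$. Then $p_1=p_2$.
\end{proposition}

The proof is deferred to Section 4.

\section{Proof of Theorem \ref{thm1}}

\subsection{Continuation of the data}\label{sec-cont}
This subsection does not use \eqref{NR} either. For $j=1,2$ we put
$$
\gamma_\alpha^j(z):=A_\alpha(R_j(z)g_j,\zeta_\alpha).
$$
These functions are meromorphic on $Z$ by \eqref{amp}. Since $g_1\neq0$, Corollary \ref{cor} shows that the $\gamma_\alpha^1$ do not all vanish identically.

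For $m\in\cT$, the function $v_m^j(z):=R_j(\iota_mz)g_j-R_j(z)g_j$ lies in $\cS_j(\lambda)$. Its incoming amplitude at $z$ in the channel $\alpha$ is $\gamma^j_\alpha(\iota_mz)$ if $m_\alpha=m$, and $0$ otherwise. Therefore \eqref{expand} reads
\begin{equation}\label{flip}
v_m^j(z)=\sum_{\alpha:\ m_\alpha=m}\gamma_\alpha^j(\iota_mz)\Psi_\alpha^j(z).
\end{equation}

\begin{lemma}\label{lem-data}
Assume \eqref{data}. Then $\cN v_m^1=\cN v_m^2$ on $Z$ for every $m\in\cT$. If in addition $p_1=p_2$, then $g_1=g_2$.
\end{lemma}

\begin{proof}
Pick $c$ such that $H_j+c\geq1$ for $j=1,2$, and let $\varphi\in L^2(\Gamma_*)$. As $\cN(H_j+c)^{-1}$ is bounded from $L^2(\Omega)$ to $L^2(\Gamma_*)$, the formula
$$
\sigma(\Lambda):=\int_{\Gamma_*}\varphi\,\cN\left((H_1+c)^{-1}\one_\Lambda(H_1)g_1-(H_2+c)^{-1}\one_\Lambda(H_2)g_2\right)
$$
defines a finite complex measure supported in $[1-c,+\infty)$. For $\chi\in C_0^\infty(0,T/2)$, put $\hat\chi(\mu):=\int e^{-it\mu}\chi(t)dt$ and
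$$
F(t):=\int e^{-it\mu}\hat\chi(\mu)(\mu+c)\,d\sigma(\mu).
$$
This function is continuous on $\{\im t\le0\}$ and holomorphic in the interior, and it vanishes on $(0,T/2)$ by \eqref{data}. Hence $F=0$ by the reflection principle, so $\hat\chi\sigma=0$. As $\chi$ is arbitrary, $\sigma=0$.

Integrating $(\mu+c)/(\mu-\lambda)$ against $\sigma$, we find $\cN R_1(\lambda)g_1=\cN R_2(\lambda)g_2$ for non-real $\lambda$. This identity extends to the connected surface $Z$, and the first claim follows.

If $p_1=p_2$, then $v^1_m=v^2_m$ by \eqref{UC}, so $\gamma_\alpha^1=\gamma_\alpha^2$ for all $\alpha$. We conclude by applying Corollary \ref{cor} to $g_1-g_2$.
\end{proof}

This is the only place where the evolution equation is used. For the heat equation, the analytic function $\int e^{-t\mu}(\mu+c)d\sigma(\mu)$ of $t>0$ vanishes on $(0,T)$, which again yields $\sigma=0$.

\subsection{The channels reached by the wave}
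From now on we assume \eqref{NR} and \eqref{data}. The sum in \eqref{flip} then has one term, so that
\begin{equation}\label{prop}
\gamma_\alpha^1(\iota_{m_\alpha}z)\,\cN\Psi_\alpha^1(z)=\gamma_\alpha^2(\iota_{m_\alpha}z)\,\cN\Psi_\alpha^2(z).
\end{equation}
By \eqref{UC}, the set $J:=\{\alpha;\ \gamma_\alpha^j\not\equiv0\}$ does not depend on $j$. We have seen that it is not empty.

If $\beta\notin J$, both amplitudes of $R_j(z)g_j$ in the channel $\beta$ vanish for all $z$. The same is then true of $\Psi^j_\alpha(z)$ for $\alpha\in J$, by \eqref{flip}. Together with \eqref{recip}, this gives
\begin{equation}\label{decouple}
S^j_{\beta\alpha}=S^j_{\alpha\beta}=0,\quad\alpha\in J,\ \beta\notin J.
\end{equation}

Let $X\subset\C$ be the countable set formed by $\cT$ and by the projections of the poles of $R_j$ and of the zeros of $\gamma^j_\alpha$, for $\alpha\in J$ and $j=1,2$. Let $\lambda\notin X$. We denote by $\cS_j^J(\lambda)$ the space of all $v\in\cS_j(\lambda)$ whose amplitudes vanish in the channels outside $J$, and we define $\cS_j^{J^c}(\lambda)$ similarly. By \eqref{expand} and \eqref{decouple},
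\begin{equation}\label{split}
\cS_j(\lambda)=\cS_j^J(\lambda)\oplus\cS_j^{J^c}(\lambda).
\end{equation}
Moreover, $\cS_j^J(\lambda)$ is spanned by $\{\Psi_\alpha^j(z);\ \alpha\in J\}$ for \emph{each} $z$ above $\lambda$.

It follows from \eqref{prop} that for every $v\in\cS_1^J(\lambda)$ there is $\cC v\in\cS_2^J(\lambda)$ such that $\cN\cC v=\cN v$. By \eqref{UC}, the linear map $\cC$ is unique, hence independent of $z$. It sends $\Psi_\alpha^1(z)$ to a multiple of $\Psi_\alpha^2(z)$, so it multiplies each incoming amplitude at $z$ by a scalar. Now every amplitude is incoming at some $z$ above $\lambda$. Consequently there are numbers $c_\alpha(\zeta)$ such that
\begin{equation}\label{mult}
A_\alpha(\cC v,\zeta)=c_\alpha(\zeta)A_\alpha(v,\zeta),\quad v\in\cS_1^J(\lambda),\ \alpha\in J,\ \lambda=m_\alpha+\zeta^2\notin X.
\end{equation}
They are uniquely determined, since $A_\alpha(\cdot,\zeta)$ does not vanish identically on $\cS_1^J(\lambda)$.

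\subsection{Identification of the multipliers}

\begin{lemma}\label{lem-c}
If $\alpha=(k,\pm)\in J$, then $c_\alpha\equiv1$ and $(k,\mp)\in J$.
\end{lemma}

\begin{proof}
The reflection $y\mapsto-y$ exchanges the two ends and replaces $(q,V)$ by $(q+V,-V)$. So we may assume that $\alpha=(k,+)$. Let $\zeta\in\C$ and $\lambda=\mu_k+\zeta^2$.

\emph{Step 1: special solutions.} We consider a pair $(\tau,N)$ admissible at $\lambda$ and a solution $\vartheta$ to $(h-\zeta^2)\vartheta=0$, of one of the following two types.
\begin{enumerate}
\item[(a)] $\tau>0$, $N\geq k$, and $\vartheta=e^{i\zeta y}$ for $y>0$.
\item[(b)] $\tau=\im\zeta<-\tau_0$, $N=k-1$, and $\vartheta$ decays at $-\infty$ while $\vartheta-e^{i\zeta y}$ decays at $+\infty$.
\end{enumerate}
Put $\theta:=\vartheta(y)\phi_k(x')$ and $\Theta_j:=\theta-G_j^{\tau,N}(\lambda)b_j\theta\in\cS_j(\lambda)$. With $G_0$ as in the proof of Lemma \ref{lem-G}, we have
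\begin{equation}\label{LS}
\Theta_j=\theta-G_0f_j,\quad f_j:=b_j\Theta_j=(I+b_jG_0)^{-1}b_j\theta.
\end{equation}
In particular $\Theta_j\neq0$.

Let $\lambda\notin X$. Then $\Theta_j$ fulfills all the $(\tau,N)$-conditions but one, as $A_\alpha(\Theta_j,\zeta)=1$. The component of $\Theta_1$ in $\cS_1^{J^c}(\lambda)$ fulfills all of them, so it vanishes by Lemma \ref{lem-G}(iii). Thus $\Theta_1\in\cS_1^J(\lambda)$. By \eqref{mult}, $\cC\Theta_1-c_\alpha(\zeta)\Theta_2$ also fulfills all the conditions, and vanishes as well. Therefore
\begin{equation}\label{ratio}
\cN\Theta_1=c_\alpha(\zeta)\,\cN\Theta_2.
\end{equation}

\emph{Step 2: $c_\alpha$ is entire.} Near any $\zeta_0\in\C$ we can use type (a) with a fixed pair $(\tau,N)$, by taking $\tau$ large. Then $\cN\Theta_j$ is holomorphic in $\zeta$, by Lemma \ref{lem-G}(ii) and elliptic regularity. Moreover $\cN\Theta_2\neq0$ by \eqref{UC}. So \eqref{ratio} shows that $c_\alpha$ extends to an entire function.

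\emph{Step 3: behavior at infinity.} Let $|\zeta|$ be large. If $\im\zeta<-\tau_0$ we use type (b). Otherwise we use type (a), with $\tau=\max(\tau_0,\im\zeta)$ and $N=\#\{l;\ \kappa_l(\lambda)\le\tau\}$. In both cases $|\tau-\im\zeta|\le2\tau_0$.

Let $\eta=\zeta+O(1/\zeta)$ satisfy $\eta^2=\zeta^2-V$. For type (a) we have
$$
\vartheta=\tfrac{\eta+\zeta}{2\eta}e^{i\eta y}+\tfrac{\eta-\zeta}{2\eta}e^{-i\eta y}\ \mbox{for }y<0,
$$
and for type (b),
$$
\vartheta=\tfrac{2\zeta}{\zeta+\eta}e^{i\eta y}\ \mbox{for }y<0,\qquad\vartheta=e^{i\zeta y}+\tfrac{\zeta-\eta}{\zeta+\eta}e^{-i\zeta y}\ \mbox{for }y>0.
$$
Hence $|e^{-i\zeta y}\vartheta|\le Ce^{C|y|}$, and $e^{-i\zeta y}\vartheta\to1$ locally uniformly as $|\zeta|\to\infty$. It follows from \eqref{LS} that $\norm{f_j}_{\tau,+}\le C$. Here and below, $C$ is independent of $\zeta$.

Fix $j$, and put $f:=f_j$, $r:=e^{-i\zeta y}G_0f$, $\varepsilon_l:=\|f_{[l]}\|_{\tau,+}$ and $d_l:=\mu_l-\mu_k$. Then $\sum_l\varepsilon_l^2\le C$, and \eqref{modes} gives
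\begin{equation}\label{rl}
\|r_{[l]}\|_{L^2(I_*)}\le C\varepsilon_l/\rho_l,\quad\rho_l=|\tau|+|\zeta^2-d_l|^{1/2}.
\end{equation}
We test the equation
$$
-r_{[l]}''-2i\zeta r_{[l]}'+(V\one_{\{y<0\}}+d_l)r_{[l]}=e^{-i\zeta y}f_{[l]}
$$
against $\chi\in C_0^\infty(I_*)$, and find that
\begin{equation}\label{test}
\Big|d_l\int\chi r_{[l]}\,dy\Big|\le C\varepsilon_l+2|\zeta|\,\Big|\int\chi'r_{[l]}\,dy\Big|.
\end{equation}
If $|d_l|\le|\zeta|^2/2$, the last term is at most $C\varepsilon_l$ by \eqref{rl}. If $|d_l|>|\zeta|^2/2$, we apply \eqref{test} with $\chi'$ in place of $\chi$. This gives $|\int\chi'r_{[l]}dy|\le C|\zeta|\varepsilon_l/|d_l|$, so the last term is again at most $C\varepsilon_l$.

Thus $\bar r:=\int\chi r\,dy$ is bounded in the domain of $H_\omega$, hence in $H^2(\omega)$. By \eqref{rl}, each of its components tends to $0$ as $|\zeta|\to\infty$. So $\bar r\to0$ weakly in $H^2(\omega)$, and $\p_\nu\bar r\to0$ in $L^2(\p\omega)$. Choosing $\int\chi=1$, we conclude that
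$$
\int\chi(y)e^{-i\zeta y}\,\cN\Theta_j\,dy\longrightarrow\p_\nu\phi_k\ \mbox{in }L^2(S_*),\quad j=1,2.
$$
The limit is not zero, by unique continuation. Hence $c_\alpha(\zeta)\to1$ as $|\zeta|\to\infty$ by \eqref{ratio}, and Liouville's theorem yields $c_\alpha\equiv1$.

\emph{Step 4: the other end.} Take $\zeta=-i\sigma$ with $\sigma\to+\infty$ and $\lambda\notin X$, so that we use type (b) with $\tau=-\sigma$. On the $k$-th component $G_0$ acts as the usual resolvent. With $\beta=(k,-)$, formulas \eqref{LS} and \eqref{amp0} therefore give
$$
A_\beta(\Theta_1,-\eta)=\frac{2\zeta}{\zeta+\eta}+\frac{i}{2\eta}\seq{\Psi_\beta^0(\lambda),f_1}.
$$
As $|\Psi^0_\beta(\lambda)|\le Ce^{-\sigma y+|y|}|\phi_k|$ and $\norm{f_1}_{-\sigma,+}\le C$, this amplitude tends to $1$. Since $\Theta_1\in\cS_1^J(\lambda)$, we must have $\beta\in J$.
\end{proof}

\subsection{End of the proof}
By Lemma \ref{lem-c}, we have $J=K\times\{+,-\}$ for some non-empty set $K$, and $\cC$ preserves all amplitudes. Let $\lambda\notin X$ and $v\in\cS_1(\lambda)$, and let $v^J$ be the first component of $v$ in \eqref{split}. Then $\tilde v:=\cC v^J\in\cS_2(\lambda)$ has the same amplitudes as $\Pi v$. Proposition \ref{rigid} gives $p_1=p_2$, and Lemma \ref{lem-data} gives $g_1=g_2$. This proves Theorem \ref{thm1}.

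\section{Rigidity: Proof of Proposition \ref{rigid}}
We put $B:=b_2\Pi-\Pi b_1$, with transpose $B^t=\Pi b_2-b_1\Pi$. As $\Pi$ commutes with $H_0$, we have
\begin{equation}\label{comm}
H_2\Pi-\Pi H_1=B,\qquad H_1\Pi-\Pi H_2=-B^t.
\end{equation}
The operators $B$ and $B^t$ act on $L^2(\omega)$ for each fixed $y$, with norm $O(e^{-a|y|})$ for all $a$.

Let $\lambda\notin X$ and $v\in\cS_1(\lambda)$. Then $(H_2-\lambda)(\Pi v-\tilde v)=Bv$, and all the amplitudes of $\Pi v-\tilde v$ vanish. By Lemma \ref{lem-G}(iii),
\begin{equation}\label{key}
\Pi v-\tilde v=G_2^{\tau,N}(\lambda)Bv\ \mbox{ for every pair $(\tau,N)$ admissible at $\lambda$.}
\end{equation}
In particular $\tilde v$ depends linearly on $v$, and
\begin{equation}\label{bound}
\norm{\tilde v}_{\tau,-}\le C\norm{v}_{\tau,-},\ |\tau|\geq\tau_0,
\end{equation}
with $C$ independent of $\tau$ and $\lambda$.

\subsection{An intertwining operator}

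\begin{lemma}\label{lem-W}
There is a bounded operator $W$ on $L^2(\Omega)$ such that $(H_1-\lambda)^{-1}W=W(H_2-\lambda)^{-1}$ for all non-real $\lambda$, and
\begin{equation}\label{Wdecay}
\|e^{a|y|}(W-\Pi)f\|_{L^2(\Omega)}\le C_a\norm{f}_{H^2(\Omega)},\quad a>0,\ f\in H^2(\Omega)\cap H^1_0(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
For $\ell\in\Z$, let $P_\ell$ be the spectral projection of $H_2$ associated with $I_\ell:=[\ell-\frac12,\ell+\frac12)$. Choose a pair $(\tau,N)$ which is admissible on the disc $|\lambda-\ell|\le1$, and put
$$
D_\ell:=\frac1{2\pi i}\oint_{|\lambda-\ell|=1}G_1^{\tau,N}(\lambda)B^t(\lambda-H_2)^{-1}P_\ell\,d\lambda.
$$

We first check that $D_\ell$ does not depend on the pair. Let $G_1$ and $G_1'$ correspond to two choices, and let $f\in C_0^\infty(\Omega)$. Then $v(\lambda):=(G_1-G_1')^t(\lambda)f$ belongs to $\cS_1(\lambda)$ and is holomorphic near the disc. By \eqref{key}, the function $w(\lambda):=G_2^{\tau,N}(\lambda)Bv(\lambda)$ is the same for all pairs admissible on the disc. This holds for $\lambda\notin X$, hence everywhere by continuity. Using both signs of $\tau$, we see that $w$ is holomorphic with values in $L^2(\Omega)$. It lies in the domain of $H_2$, and $(H_2-\lambda)w=Bv$. Thus, for $u$ in the range of $P_\ell$ and $|\lambda-\ell|=1$,
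$$
\seq{f,(G_1-G_1')B^t(\lambda-H_2)^{-1}u}=\seq{Bv,(\lambda-H_2)^{-1}u}=-\seq{w(\lambda),u}.
$$
The integral of the right hand side over the circle vanishes, as required.

Since $\tau$ is now arbitrary with $|\tau|\ge\tau_0$, Lemma \ref{lem-G}(i) gives
\begin{equation}\label{Dl}
\|e^{a|y|}D_\ell u\|_{L^2}\le C_a\norm{P_\ell u}_{L^2},\ a>0,
\end{equation}
uniformly in $\ell$. Next, the identities $H_1G_1=I+\lambda G_1$ and $\lambda(\lambda-H_2)^{-1}=I+(\lambda-H_2)^{-1}H_2$, together with Cauchy's theorem, yield
$$
H_1D_\ell=B^tP_\ell+D_\ell H_2P_\ell.
$$
In particular $D_\ell$ maps into the domain of $H_1$. By \eqref{comm}, the operators $W_\ell:=\Pi P_\ell+D_\ell$ satisfy $H_1W_\ell=W_\ell H_2P_\ell$. So they intertwine the resolvents and the spectral projections, and $W_\ell=\one_{I_\ell}(H_1)W_\ell P_\ell$.

The $W_\ell$ are uniformly bounded, with mutually orthogonal initial spaces and mutually orthogonal ranges. Hence $W:=\sum_\ell W_\ell$ converges strongly to a bounded intertwining operator. Finally, \eqref{Wdecay} follows from \eqref{Dl} and from the bound $\sum_\ell\norm{P_\ell f}_{L^2}\le C\norm{f}_{H^2}$.
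\end{proof}

\subsection{Completion of the proof}
Let $f\in C_0^\infty(\Omega)$ be supported in $\{s_-\le y\le s_+\}$, and let $\lambda\notin X$ be non-real. By Lemma \ref{lem-W}, $Wf\in\cE$ and
$$
R_1(\lambda)Wf-\Pi R_2(\lambda)f=(W-\Pi)R_2(\lambda)f\in\cE.
$$
So $R_1(\lambda)Wf$ and $\Pi R_2(\lambda)f$ have the same amplitudes. By \eqref{amp}, this means that
$$
\seq{\Psi^1_\alpha(\lambda),Wf}=\one_K(k)\seq{\Psi_\alpha^2(\lambda),f},\quad\alpha=(k,\pm).
$$
For $v=\Psi^1_\alpha(\lambda)$ we have $\tilde v=\one_K(k)\Psi_\alpha^2(\lambda)$, as one sees by comparing the incoming amplitudes. Hence $\seq{v,Wf}=\seq{\tilde v,f}$ for all $v\in\cS_1(\lambda)$, by \eqref{expand}. With \eqref{bound}, we obtain
$$
|\seq{v,Wf}|\le C\norm{f}_{\tau,+}\norm{v}_{-\tau,-}\le Ce^{\tau s_\pm}\norm{v}_{-\tau,-},\quad\pm\tau\geq\tau_0.
$$
By Lemma \ref{lem-PW}, $Wf$ is supported in $\{s_-\le y\le s_+\}$.

It follows by density that $W$ preserves $L^2(\omega\times I)$ for every interval $I$. Therefore $W$ commutes with multiplication by any bounded function of $y$. Since $H_1W=WH_2$ on the domain of $H_2$ and $[H_j,y]=-2\p_y$, we deduce that $\p_yWf=W\p_yf$ for $f\in C_0^\infty(\Omega)$. Thus $W$ commutes with the translations in $y$, and so does $W-\Pi$. Applying \eqref{Wdecay} to the translates of $f$, we see that $\|e^{|y+t|}(W-\Pi)f\|_{L^2}$ is bounded in $t\in\R$. This forces $W=\Pi$.

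By \eqref{comm} we get $B^t=0$, that is $b_2\Pi=\Pi b_1$. Multiplying on the right by $I-\Pi$ gives $\Pi b_1(I-\Pi)=0$, so the self-adjoint operator $b_1$ commutes with $\Pi$. Consequently $(b_2-b_1)\Pi=0$, and $(p_2-p_1)\phi_k=0$ almost everywhere in $\Omega$ for $k\in K$. An eigenfunction of $H_\omega$ cannot vanish on a set of positive measure, by \cite{FG} and strong unique continuation. Hence $p_1=p_2$, and Proposition \ref{rigid} is proved.

\section{The unbiased strip: Proof of Theorem \ref{thm2}}
Here $\mu_k=k^2$ and $\phi_k=\sqrt{2/\pi}\sin(kx_1)$. The two channels $(k,\pm)$ share the same root $\zeta_k$, and $\Psi^0_{(k,\pm)}=\phi_ke^{\mp i\zeta_ky}$. By Lemma \ref{lem-data}, it is enough to show that $p_1=p_2$.

Let $Q\subset\Omega$ be a closed rectangle containing the supports of $p_1$ and $p_2$ in its interior. As $\Omega\setminus Q$ is connected, Lemma \ref{lem-data} and unique continuation show that $v^1_m=v^2_m$ outside $Q$ for all $m\in\cT$. In particular $\gamma^1_\alpha=\gamma^2_\alpha$ for all $\alpha$. Let $K\neq\emptyset$ be the set of all $k$ such that $(\gamma^1_{(k,+)},\gamma^1_{(k,-)})\not\equiv0$.

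Take $k\in K$, and $\lambda$ non-real and outside a countable set. Normalizing \eqref{flip} on the physical sheet, we obtain solutions
$$
v^j=c_+\Psi^j_{(k,+)}(\lambda)+c_-\Psi^j_{(k,-)}(\lambda),\quad|c_+|^2+|c_-|^2=1,
$$
where $c_\pm$ depend on $k$ and $\lambda$ but not on $j$. They agree outside $Q$, and their amplitudes vanish in the channels $(l,\pm)$ with $l\notin K$. We distinguish two cases.

\subsection{Infinitely many modes}
Suppose that $K$ is infinite. With $f:=p_2-p_1$ we have $(H_2-\lambda)(v^1-v^2)=fv^1$, so Green's formula gives
\begin{equation}\label{orth}
\int_\Omega fv^1\Psi_\beta^2(\lambda)\,dx=0\ \mbox{for every channel }\beta.
\end{equation}
Fix $t>0$ and an integer $\ell\geq1$. Let $k\to\infty$ in $K$, with $\lambda=(1+t^{-2})k^2+ik+o(1)$. Then $\zeta_k=k/t+it/2+o(1)$ and $\zeta_k-\zeta_{k+\ell}\to\ell t$. Since $\norm{R_j(\lambda)}\le1/\im\lambda$, we have $\Psi^j_\beta=\Psi^0_\beta+o(1)$ in $L^2(Q)$ for $\beta=(k,\pm)$ and $\beta=(k+\ell,\pm)$.

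Along a subsequence, one of the coefficients $c_\pm$ has a non-zero limit. We take $\beta=(k+\ell,\mp)$ accordingly in \eqref{orth}. The identity $\pi\phi_k\phi_{k+\ell}=\cos(\ell x_1)-\cos((2k+\ell)x_1)$ and the Riemann--Lebesgue lemma give, in the limit,
$$
\int_\Omega f\cos(\ell x_1)e^{\mp i\ell ty}\,dx=0.
$$
As $f$ is real, this holds with both signs. Since $t$ and $\ell$ are arbitrary, $f$ does not depend on $x_1$. Being compactly supported in $\Omega$, it vanishes.

\subsection{Finitely many modes}
Suppose that $K$ is finite, and fix $k\in K$. We show that $p_1=0$; the same argument gives $p_2=0$. The principle that a transparent potential vanishes goes back to \cite{BLM}.

To the right of $Q$, the function $v^1$ is a finite sum of modes. So it coincides there with a solution $v^0$ of the free equation in the whole strip. By unique continuation $v^1=v^0$ in $\Omega\setminus Q$, and comparing the incoming amplitudes yields
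$$
v^0=\phi_k(c_+e^{-i\zeta y}+c_-e^{i\zeta y}),\quad\zeta:=\zeta_k.
$$
Take $\zeta=\xi+i+o(1)$ with $\xi\to+\infty$. Passing to a subsequence, and reflecting $y$ if necessary, we may assume that $|c_-|\geq1/2$.

Put $L:=-\Delta+p_1-k^2$ and $a_0:=\phi_k$, and define $a_{i+1}(x_1,y):=\int_{-\infty}^yLa_i(x_1,s)ds$ for $i=0,1,2$. The functions $a_1,a_2,a_3$ are smooth and grow polynomially. They vanish near $\Gamma$ and to the left of $Q$. Writing $\varsigma:=2i\zeta$, we have
$$
(H_1-\lambda)\Big(e^{i\zeta y}\sum_{i=0}^3\varsigma^{-i}a_i\Big)=\varsigma^{-3}e^{i\zeta y}La_3.
$$
Since $\norm{R_1(\lambda)}=O(1/\xi)$, it follows that
$$
\Psi^1_{(k,-)}=e^{i\zeta y}\sum_{i=0}^3\varsigma^{-i}a_i+O(\xi^{-4})\ \mbox{in }L^2(\Omega).
$$
The mirror construction shows that $\Psi^1_{(k,+)}=\phi_ke^{-i\zeta y}+O(\xi^{-4})$ to the right of $Q$. As $v^1=v^0$ there, $a_1$, $a_2$ and $a_3$ must vanish to the right of $Q$. So they are compactly supported in $\Omega$, and we may integrate by parts:
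$$
0=\seq{\phi_k,\p_ya_3}=\seq{L\phi_k,a_2}=\seq{\p_ya_1,a_2}=-\seq{a_1,La_1}.
$$
Now $a_1=\phi_kP$, where $P:=\int_{-\infty}^yp_1\,ds$ is compactly supported. Therefore
$$
0=\seq{a_1,La_1}=\int_\Omega\phi_k^2\left(|\nabla P|^2+P^2\p_yP\right)dx=\int_\Omega\phi_k^2|\nabla P|^2dx.
$$
Hence $p_1=\p_yP=0$, and the proof of Theorem \ref{thm2} is complete.

\section{Appendix}
We prove Proposition \ref{sharp}.

(i) Let $\varrho\in C_0^\infty(\R;\R)$ be non-zero, and put $p_j:=q(x')+\varrho(y-s_j)$ with $s_1\neq s_2$. We choose $s_1$ and $s_2$ so that both translates of $\varrho$ are supported to the left of $\Gamma_*$. Let $g_1=g_2=\phi_1(x')\chi(y)$, where $\chi\in C_0^\infty(\R)$ is non-zero and supported further to the left. For non-real $\lambda=\mu_1+\zeta^2$ with $\im\zeta>0$, we have near $\Gamma_*$
$$
R_j(\lambda)g_j=\frac{i}{2\zeta}\,\mathsf t(\zeta)\,\phi_1(x')e^{i\zeta y}\int_\R e^{-i\zeta s}\chi(s)ds.
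$$
Here $\mathsf t$ is the transmission coefficient of $-\p_y^2+\varrho$, which is unchanged when $\varrho$ is translated. The right hand side does not depend on $j$, so $u_1=u_2$ near $\Gamma_*$ at all times, by the spectral theorem.

(ii) For $M$ large, the operator $h-M\one_{\{|y|<1\}}$ has a positive ground state $\psi$ which is $O(e^{-(a+1)|y|})$. Put $p_1:=p_0-M\one_{\{|y|<1\}}$ and $g_1:=\phi_1\psi$, where we take $\phi_1>0$. Then $H_1g_1=\lambda_0g_1$ for some $\lambda_0\in\R$. Pick a non-zero $\chi\in C_0^\infty(\Omega)$ with $\chi\geq0$, and set
$$
g_2:=g_1+\chi,\qquad p_2:=\lambda_0+\Delta g_2/g_2.
$$
The potential $p_2$ is bounded and equals $p_1$ outside the support of $\chi$, so $p_2\in\cP$. We have $p_2\neq p_1$, since otherwise $\chi$ would be a compactly supported eigenfunction of $H_1$. The solutions $u_j=e^{-i\lambda_0t}g_j$ coincide near $\Gamma$, which ends the proof.

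\end{document}
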